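\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\LCS}{LCS}
\DeclareMathOperator{\Nlc}{Nlc}
\DeclareMathOperator{\lct}{lct}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{\normalsize\textbf{Thresholds along flipping loci and termination of log flips}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Birkar derived the termination of log flips for log canonical (lc) pairs of nonnegative Kodaira dimension from Special Termination and the ascending chain condition (ACC) for lc thresholds. His proof is a recursion which shrinks the varieties and changes the boundary at every round. We prove the same theorem without this recursion. Special Termination is applied once, to a boundary determined by the lower limit of the lc thresholds along the flipping loci.
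\end{abstract}

\tableofcontents

\section{Introduction}

The log minimal model program proceeds by divisorial contractions and log flips, and its basic finiteness problem concerns the latter.

\begin{conj}[Termination of log flips]
There is no infinite sequence of flips/$Z$ of lc pairs.
\end{conj}

The purpose of this note is to simplify the proof of the following result of Birkar \cite[Theorem 1.2]{B1}.

\begin{thm}\label{main}
Assume Conjectures \ref{acc} and \ref{st} in dimension $d$. If $(X_1/Z,B_1)$ is an lc pair of dimension $d$ whose Kodaira dimension is nonnegative, then every sequence of $(K_{X_1}+B_1)$-flips/$Z$ is finite.
\end{thm}

\begin{cor}\label{cor}
In characteristic zero, Conjecture \ref{st} in dimension $d$ alone gives the same conclusion.
\end{cor}

Both hypotheses go back to Shokurov. They read as follows.

\begin{conj}[ACC for lc thresholds]\label{acc}
Fix a set $\Gamma\subseteq[0,1]$ with the descending chain condition and a finite set $S$ of positive numbers. Let $(X,B)$ range over the $d$-dimensional lc pairs with coefficients in $\Gamma$, and $M\neq0$ over the $\mathbb R$-Cartier divisors on $X$ with coefficients in $S$. Then no infinite strictly increasing sequence can be formed from the numbers $\lct(M,X,B)$.
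\end{conj}

\begin{conj}[Special Termination]\label{st}
In a sequence of flips/$Z$ of $d$-dimensional lc pairs $(X_i,B_i)$, the $i$-th flipping locus meets $\LCS(X_i,B_i)$ for only finitely many $i$.
\end{conj}

The closest earlier argument is Birkar's own \cite{B1,B2}. He writes $K_X+B\sim_{\mathbb R}M\geq0$ and adds to $B$ the largest multiple of $M$ which keeps the pair lc. Once the flips avoid the non-Klt locus, he deletes that locus and starts again on the smaller varieties. Infinitely many rounds would violate the ACC. This method was extended to generalized pairs by Hacon and Moraga \cite{HM}, and by Chen and Tsakanikas \cite{CT}, who avoid passing to open subsets. All the versions known to us retain the recursion. Recently, termination over $\mathbb C$ was proved by Hashizume for projective Klt pairs with $B$ or $K_X+B$ big \cite{H}, and by Hu and Huang for lc pairs with an ample divisor in the boundary \cite{HH}. Theorem \ref{main} assumes no such positivity.

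We consider the threshold $t_i$ of $M$ near the $i$-th flipping locus of the given sequence, and put $t=\liminf t_i$. The ACC gives $t_i\geq t$ for large $i$. Special Termination for the single boundary $B+tM$ improves this to $t_i\geq t+\epsilon$, which is impossible for a lower limit.

Birkar's proof is already short, and the gain is in structure rather than in length. One boundary, one passage to open subsets and one use of Special Termination replace infinitely many of each, and no increasing sequence of thresholds has to be constructed. The idea of adding multiples of $M$ to the boundary, and of raising the multiple where the pair is Klt, is Birkar's. Measuring singularities along the flipping loci and passing to the lower limit is borrowed from Shokurov's argument with minimal log discrepancies \cite{Sh} (see also \cite[\S4]{CGN}). Our contribution is to combine the two so that the recursion disappears.

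\begin{rem}
The varieties in Conjectures \ref{acc} and \ref{st} need not be proper over $Z$. This is the generality in which \cite{B1} uses them, since Step 2 there replaces the varieties by open subsets. For the projective form of Special Termination see Remark \ref{proj}.
\end{rem}

\section{Notations and conventions}

All varieties are over an algebraically closed field. A \emph{pair} $(X,\Delta)$ is a normal variety with an $\mathbb R$-divisor $\Delta\geq0$ such that $K_X+\Delta$ is $\mathbb R$-Cartier. The notation $/Z$ refers to a morphism to a normal variety $Z$. The terms lc and Klt are as in \cite{KM}. We write $\Nlc(X,\Delta)$, respectively $\LCS(X,\Delta)$, for the complement of the largest open set on which the pair is lc, respectively Klt. A divisor keeps its name when restricted to an open set.

\begin{defn}
A pair $(X/Z,B)$ has \emph{nonnegative Kodaira dimension} when $K_X+B\sim_{\mathbb R}M/Z$ for some $\mathbb R$-divisor $M\geq0$.
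\end{defn}

\begin{defn}\label{lct}
For an lc pair $(X,B)$ and a nonzero $\mathbb R$-Cartier divisor $M\geq0$, the \emph{lc threshold} $\lct(M,X,B)$ is the largest $s$ such that $(X,B+sM)$ is lc. At this value of $s$ the pair is not Klt.
\end{defn}

The last sentence is immediate on a log resolution. In arbitrary characteristic it is part of the definition of the threshold in \cite[Definition 2.2]{B1}, and we keep that convention.

\begin{defn}
A \emph{$(K_X+\Delta)$-flip/$Z$} is a map $X\dashrightarrow X^+$ given by small projective birational morphisms $f\colon X\to Y$ and $f^+\colon X^+\to Y$ of normal varieties over $Z$, with $f$ not an isomorphism, such that $-(K_X+\Delta)$ and $K_{X^+}+\Delta^+$ are $\mathbb R$-Cartier and ample over $Y$. Here $\Delta^+$ is the birational transform of $\Delta$. The \emph{flipping locus} $F$ is the exceptional locus of $f$, that is, the union of its fibres of positive dimension. In a \emph{sequence of flips}, each flip starts from the pair produced by the previous one.
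\end{defn}

We use the standard fact that a flip decreases no discrepancy, so that the flip of an lc pair is lc \cite[Lemma 3.38]{KM}. It rests only on the negativity lemma, which holds for $\mathbb R$-divisors and in any characteristic \cite[2.3]{B3}.

\section{Proof of the main theorem}

We first record the routine check that a flip can be restricted to the lc locus.

\begin{lem}\label{restrict}
Suppose that the flipping locus $F$ of a $(K_X+\Delta)$-flip misses $N=\Nlc(X,\Delta)$. Then the flip is an open embedding on $X\setminus F$ which maps $N$ onto $N^+=\Nlc(X^+,\Delta^+)$, and $X\setminus N\dashrightarrow X^+\setminus N^+$ is a flip with flipping locus $F$.
\end{lem}

\begin{proof}
Over $Y\setminus f(F)$ the morphism $f$ is an isomorphism. So is $f^+$, because there the $f^+$-ample divisor $K_{X^+}+\Delta^+$ is pulled back from $Y$. Thus the two pairs are isomorphic over a neighbourhood of the closed set $f(N)$. Over $Y\setminus f(N)$ we have a flip of the lc pair $(X\setminus N,\Delta)$, whose result is lc. Hence $N^+=(f^+)^{-1}(f(N))$, and the assertions follow.
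\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $X_i\dashrightarrow X_{i+1}/Z$ is an infinite sequence of flips, with flipping loci $F_i$. Choose $M_1\geq0$ with $K_{X_1}+B_1\sim_{\mathbb R}M_1/Z$, and let $B_i$, $M_i$ be the birational transforms on $X_i$. For every $s\geq0$ we have
\[
K_{X_i}+B_i+sM_i\sim_{\mathbb R}(1+s)(K_{X_i}+B_i)/Z,
\]
so the $i$-th flip is also a flip of $(X_i,B_i+sM_i)$. Let $N_i(s)=\Nlc(X_i,B_i+sM_i)$.

The divisor $M_i$ is negative on the flipping curves, so $F_i$ meets its support. The thresholds $\lct(M_i,U,B_i)$, for all $i$ and all open $U\supseteq F_i$, therefore lie in $[0,1/m]$, where $m$ is the least positive coefficient of $M_1$. They satisfy the ACC, since the coefficients of $B_i$ and $M_i$ do not depend on $i$. For each $i$ let $t_i$ be the largest of them. Then, for $s\geq 0$,
\[
t_i\geq s\quad\Longleftrightarrow\quad F_i\cap N_i(s)=\emptyset .
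\]
Put $t=\liminf t_i$. Discarding finitely many initial flips does not change $t$.

\medskip
Step 1. If infinitely many $t_i$ were smaller than $t$, they would converge to $t$ from below, against the ACC. So we may assume that $t_i\geq t$ for all $i$.

\medskip
Step 2. By Step 1 and Lemma \ref{restrict}, the lc pairs $(X_i\setminus N_i(t),B_i+tM_i)$ form a sequence of flips with flipping loci $F_i$. By Special Termination we may assume that, for all $i$, the locus $F_i$ misses
\[
L_i=\LCS(X_i,B_i+tM_i).
\]

\medskip
Step 3. The pair $(X_1\setminus L_1,B_1+tM_1)$ is Klt, so it stays lc when $t$ is slightly increased (Definition \ref{lct}). Fix $s>t$ with $N_1(s)\subseteq L_1$. If $N_i(s)\subseteq L_i$, then $F_i$ misses $N_i(s)$, so the $i$-th flip maps $N_i(s)$ onto $N_{i+1}(s)$ by Lemma \ref{restrict}. Being an open embedding near $L_i$, it also maps $L_i$ into $L_{i+1}$. Hence $N_i(s)\subseteq L_i$ for all $i$. By Step 2 this gives $t_i\geq s>t$ for all $i$, contradicting $t=\liminf t_i$.
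\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In characteristic zero, Conjecture \ref{acc} holds in every dimension by \cite[Theorem 1.1]{HMX}. Now apply Theorem \ref{main}.
\end{proof}

\begin{rem}
One may require all flips, in the hypothesis and in the conclusion, to be $\mathbb Q$-factorial and of relative Picard number one. The restriction in Lemma \ref{restrict} preserves these conditions, because every prime divisor on an open subset then has $\mathbb Q$-Cartier closure.
\end{rem}

\begin{rem}\label{proj}
Over $\mathbb C$, if the given flip diagrams are projective over $Z$, then Special Termination is needed only for diagrams projective over $Z$ (with flips as in Section 2). This refinement, unlike the proof above, uses a deep result. By \cite[Theorem 1.3 and Remark 3.4]{FH}, any pair $(X,\Delta)$ admits a projective birational morphism $\pi$ from an lc pair $(X',\Delta')$ which is an isomorphism of pairs over $X\setminus\Nlc(X,\Delta)$, and there is a $\pi$-ample $\mathbb R$-divisor supported over $\Nlc(X,\Delta)$.

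Apply this to $(X_1,B_1+tM_1)$ after Step 1. By Lemma \ref{restrict}, each flip diagram consists of isomorphisms near the non-lc loci. So $\pi$ and its relatively ample divisor can be glued successively into all the $X_i$ and all the bases of the flips. We obtain a sequence of flips of lc pairs, projective over $Z$, which agrees with that of Step 2 near every $F_i$. Applying Special Termination to it gives the conclusion of Step 2.
\end{rem}

\begin{thebibliography}{HMX}

\bibitem[B1]{B1} C. Birkar, \emph{ACC for log canonical thresholds and termination of log flips}, arXiv:math/0502116 (February 2005).

\bibitem[B2]{B2} C. Birkar, \emph{Ascending chain condition for log canonical thresholds and termination of log flips}, Duke Math. J. 136 (2007), 173--180.

\bibitem[B3]{B3} C. Birkar, \emph{Existence of flips and minimal models for 3-folds in char $p$}, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016), 169--212.

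\bibitem[CGN]{CGN} W. Chen, Y. Gongyo, Y. Nakamura, \emph{On generalized minimal log discrepancy}, arXiv:2112.09501.

\bibitem[CT]{CT} G. Chen, N. Tsakanikas, \emph{On the termination of flips for log canonical generalized pairs}, arXiv:2011.02236.

\bibitem[FH]{FH} O. Fujino, K. Hashizume, \emph{Existence of log canonical modifications and its applications}, arXiv:2103.01417.

\bibitem[H]{H} K. Hashizume, \emph{Full termination of MMP for klt pairs with big boundaries}, arXiv:2609.33679.

\bibitem[HH]{HH} Z. Hu, Z. Huang, \emph{Termination and finiteness of log canonical MMPs with an ample divisor in the boundary}, arXiv:2612.37599.

\bibitem[HM]{HM} C. Hacon, J. Moraga, \emph{On weak Zariski decompositions and termination of flips}, arXiv:1805.01600.

\bibitem[HMX]{HMX} C. Hacon, J. M$^{\rm c}$Kernan, C. Xu, \emph{ACC for log canonical thresholds}, Ann. of Math. 180 (2014), 523--571.

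\bibitem[KM]{KM} J. Koll\'ar, S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Mathematics 134, Cambridge University Press, 1998.

\bibitem[Sh]{Sh} V. V. Shokurov, \emph{Letters of a bi-rationalist V: Mld's and termination of log flips}, Proc. Steklov Inst. Math. 246 (2004), 315--336.

\end{thebibliography}

\end{document}
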